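# The exact class of forcing terms for the fractional semilinear heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distributions $\mu$ for which $\partial_tu+(-\Delta)^{\theta/2}u=|u|^{\gamma-1}u+\mu$, $u(0)=0$, has a local solution on $\mathbb R^N$ with $|u|^\gamma$ uniformly locally integrable. For all $N\ge1$, $\theta>0$ and $\gamma>1$, this happens if and only if $\mu\in L^1_{\rm ul}+(-\Delta)^{\theta/2}L^\gamma_{\rm ul}$. No sign or smallness condition is involved. An analogous criterion holds in a scale of Morrey spaces that includes the critical and supercritical ones. At and above the Serrin exponent, every admissible $\mu$ has infinitely many global solutions. We also strengthen both the existence theorem and the necessary condition of Oka in Lorentz–Morrey spaces.

## 1. Introduction

### 1.1 Setting

Let $N\ge1$, $\theta>0$, $\gamma>1$, $L=(-\Delta)^{\theta/2}$ and $F(s)=|s|^{\gamma-1}s$. We study real solutions of
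$$\partial_tu+Lu=F(u)+\mu\quad\text{in }\mathbb R^N\times(0,T),\qquad u(0)=0,\tag{P}$$
where $\mu$ does not depend on $t$. Put
$$\gamma'=\frac{\gamma}{\gamma-1},\qquad p_c=\frac{N(\gamma-1)}\theta,\qquad \lambda=N-\theta\gamma'.$$
The Serrin exponent is $\gamma_*=N/(N-\theta)$ if $\theta<N$, and $\gamma_*=\infty$ otherwise. The conditions $\gamma\ge\gamma_*$, $\lambda\ge0$ and $p_c\ge\gamma$ are equivalent.

Write $[\phi]_R=\sup_z\int_{B(z,R)}|\phi|$. For $1\le q\le p<\infty$, the local Morrey space $M^p_q$ consists of the functions with
$$\|\phi\|_{M^p_q}=\sup_{z\in\mathbb R^N,\ 0<R\le1}R^{N/p-N/q}\|\phi\|_{L^q(B(z,R))}<\infty .$$
Replacing $L^q$ by $L^{q,\infty}$ gives the Lorentz–Morrey space $M^p_{q,\infty}$. We set $L^q_{\rm ul}=M^q_q$.

The forcing $\mu$ is any element of $\mathcal B'$, the space of finite sums of derivatives of bounded functions. This space contains $L^1_{\rm ul}$ and all the Besov–Lorentz–Morrey spaces $B^{s,r}_{p,q,\infty}$ of [19]. With $S(t)=e^{-tL}$, put
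$$\mathcal I\mu(t)=\int_0^tS(\tau)\mu\,d\tau,\qquad \mathcal D[\phi](t)=\int_0^tS(t-\tau)\phi(\tau)\,d\tau .$$

**Definition.** A measurable function $u$ is a *solution* of (P) on $(0,T)$ if
$$\sup_z\int_0^T\!\!\int_{B(z,1)}|u|^\gamma\,dx\,dt<\infty\qquad\text{and}\qquad u(t)=\mathcal I\mu(t)+\mathcal D[F(u)](t)\ \text{ for a.e. }t.$$
It is *global* if this holds for every finite $T$.

The solutions constructed in [11] and [19] are of this kind. The solutions of (P) constructed below lie in $L^\infty(0,T;L^\gamma_{\rm ul})$, so they are also solutions in the sense of [19, Definition 1.4].

### 1.2 The best previous results

Hisa, Ishige and Takahashi [10] treated $\theta\le2$, $\mu\ge0$ and $u\ge0$. For $\gamma<\gamma_*$, solvability is then equivalent to $[\mu]_1<\infty$. For $\gamma>\gamma_*$ it requires $[\mu]_R\le CR^\lambda$ for small $R$, with $C$ independent of $\mu$. For $\gamma=\gamma_*$ it requires a logarithmic version of this bound.

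Ishige, Kawakami and Takada [11] proved existence, for $\theta\le2$, when $\mu$ is small in $L^{p_c/\gamma,\infty}_{\rm ul}$ (if $\gamma>\gamma_*$) or in a weak Zygmund subspace of $L^1_{\rm ul}$ (if $\gamma=\gamma_*$).

Oka [19] treated distributions and all $\theta>0$. For $\gamma<q\le p$ and $p\ge p_c$, his Theorem 1.5 gives a local solution in $L^\infty(0,T;M^p_{q,\infty})$ in three cases:

1. $\mu$ is small in $B^{-\theta,1}_{p,q,\infty}$;
2. $\mu$ lies in a Besov–Lorentz–Morrey space of order $\varepsilon-\theta$ with the same scaling, and its high frequencies are small there;
3. $\mu\in B^{s,\infty}_{p,q,\infty}$ with $-\theta<s<0$.

His Theorem 1.10 shows that $\mu\in B^{-\theta,\infty}_{p,q,\infty}$ is necessary for such a solution. The gap between these conditions is left open in his Remark 1.11.

For nonnegative data and solutions there is also the duality criterion of Baras and Pierre [3]. For the initial value problem with $\theta=2$, Diebou and Phuc [7] recently found a small-data space that is optimal for nonnegative global solutions. I know of no earlier necessary and sufficient condition for (P) without a sign assumption.

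### 1.3 New results

**Theorem 1.** *Let $N\ge1$, $\theta>0$, $\gamma>1$ and $\mu\in\mathcal B'$.*

*(a) Problem (P) has a solution for some $T>0$ if and only if*
$$\mu=f+Lg\qquad\text{with } f\in L^1_{\rm ul},\ g\in L^\gamma_{\rm ul}.\tag{1.1}$$

*(b) Let $\gamma\le p<\infty$. Problem (P) has a solution in $L^\infty(0,T;M^p_\gamma)$ for some $T>0$ if and only if $\mu=f+Lg$ with $f\in M^{p/\gamma}_1$ and $g\in M^p_\gamma$. If $p\le p_c$, there is then a global solution in $L^\infty(0,\infty;M^p_\gamma)$.*

The main part is the range $p\le p_c$. It follows from the next theorem, which also allows initial data.

**Theorem 2.** *Let $\gamma\ge\gamma_*$, let $\mu$ satisfy (1.1), and let $u_0\in L^\gamma_{\rm ul}$. There are infinitely many $u\in C([0,\infty);L^\gamma_{\rm loc})$ such that*
$$u(t)=S(t)u_0+\mathcal I\mu(t)+\mathcal D[F(u)](t)\qquad(t\ge0)$$
*and, with $C=C(N,\theta,\gamma)$,*
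$$\sup_{t\ge0}\big[|u(t)|^\gamma\big]_R\le C\Big(\big[|u_0|^\gamma+|g|^\gamma+|f|\big]_R+R^\lambda\Big)\qquad(0<R\le1).\tag{1.2}$$
*If $u_0,g\in L^\gamma(\mathbb R^N)$ and $f\in L^1(\mathbb R^N)$, they can be taken in $C([0,\infty);L^\gamma(\mathbb R^N))$.*

For example, let $\gamma>\gamma_*$ and $\mu=A|x|^{-a}$ with $A>0$. The earlier theorems require $a<\theta\gamma'$, or $a=\theta\gamma'$ with $A$ small. Theorem 2 covers all $0<a<N$ and all $A$. For $a=\theta\gamma'$ the solution stays bounded in the critical space $M^{p_c}_\gamma$, however large $A$ is.

The next result concerns Oka's own solution spaces. Section 3 shows that it strictly contains both of his theorems.

**Theorem 3.** *Let $\gamma<q\le p<\infty$, $p\ge p_c$ and $X=M^p_{q,\infty}$. Put*
$$\omega(\mu)=\inf\{\|g\|_X:\ \mu-Lg\in L^\infty\}\in[0,\infty].$$

*(a) If (P) has a solution with $\|u\|_{L^\infty(0,T;X)}=M$, then $\omega(\mu)\le C(M+M^\gamma)$.*

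*(b) If $p>p_c$, then (P) has a solution in $L^\infty(0,T;X)$ for some $T$ if and only if $\omega(\mu)<\infty$.*

*(c) If $p=p_c$, there is $\eta_0>0$ with the following property. If $\omega(\mu)<\eta\le\eta_0$, then for some $T$ there is a solution with $\|u\|_{L^\infty(0,T;X)}\le C\eta$.*

For measures, (1.1) can be expressed through the Bessel capacity $C_{\theta,\gamma'}$.

**Corollary 4.** *Let $\gamma\ge\gamma_*$, and let $\mu$ be a signed Radon measure with $\sup_z|\mu|(B(z,1))<\infty$. Then (P) has a solution if and only if $|\mu|(E)=0$ for every Borel set $E$ with $C_{\theta,\gamma'}(E)=0$.*

For $\theta=2$ this is the condition that Baras and Pierre [2] found for the elliptic equation with the opposite, absorbing, sign of the nonlinearity.

Theorem 2 is an existence result and does not give well-posedness. Its solutions need not be locally bounded, and by [10] they cannot in general be nonnegative, even when $\mu\ge0$. I do not know whether smallness can be removed from Theorem 3(c), where $q>\gamma$.

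### 1.4 Method

Suppose an approximate solution leaves an error $f$. We add a function $w$, small in $L^1$, whose linear part $Lw$ gathers $f$ into tiny bumps. The bumps are concentrated just enough for $F(w)$, which has the opposite sign, to cancel a fixed fraction of their mass. The condition $\gamma\ge\gamma_*$ makes this possible for arbitrarily small masses. Iteration then removes the error.

Correcting an error by successive concentrated perturbations is an idea from convex integration [6, 17, 5]. Pacard [20] and Mazzeo and Pacard [14] built weak solutions of the Lane–Emden equation from small singular pieces.

For $\theta=2$, $\mu=0$ and $\gamma=\gamma_*$, nonuniqueness in $C([0,T];L^\gamma)$ goes back to Ni and Sacks [18], and for arbitrary initial data to Matos and Terraneo [13]. See [9] for supercritical nonuniqueness from particular data. None of these results is used in the proofs.

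## 2. Preliminaries and necessity

Constants $c,C$ depend only on $N,\theta,\gamma$, and on $p,q$ where these occur.

We have $S(t)\phi=K_t*\phi$, where $K_t(x)=t^{-N/\theta}K(t^{-1/\theta}x)$, $\int K=1$, and
$$|K(x)|\le C(1+|x|)^{-N-\theta}\tag{2.1}$$
by [16, Lemma 2.1]. Positivity of $K$ is never needed.

Let $\mathcal T$ be the space of smooth functions all of whose derivatives, including order zero, are integrable. Its dual is $\mathcal B'$, and $C_c^\infty$ is dense in it. By Sobolev's inequality, $\sum_Q\sup_Q|\varphi|<\infty$ for $\varphi\in\mathcal T$, where $Q$ runs over the unit lattice cubes.

The operator $L$ is continuous on $\mathcal T$. Indeed, for an integer $k>\theta$, the dyadic piece of $L\varphi$ at frequency $2^j$, $j\in\mathbb Z$, has $L^1$ norm at most $C2^{j\theta}\min(1,2^{-jk})\|\varphi\|_{W^{k,1}}$. Hence $L$, $S(t)$ and $\mathcal I$ act on $\mathcal B'$ by duality.

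Splitting $K$ into low and high frequencies shows that $K\in\mathcal T$. So $S(t)\mu\in L^\infty$ for $\mu\in\mathcal B'$ and $t>0$. The identity $\int_0^tS(\tau)L\varphi\,d\tau=\varphi-S(t)\varphi$ on $\mathcal T$ gives
$$\mathcal I(Lg)(t)=g-S(t)g,\qquad \mu=L\,\mathcal I\mu(t)+S(t)\mu.\tag{2.2}$$

**Proof of necessity in Theorem 1.** Let $u$ be a solution on $(0,T)$ and let $\varphi\in\mathcal T$. Pair the equation with $\varphi+(T-t)L\varphi$, integrate in $t$, and use
$$\int_\tau^TS(t-\tau)\big(\varphi+(T-t)L\varphi\big)\,dt=(T-\tau)\varphi .$$
Fubini's theorem applies to the nonlinear term, because (2.1) gives
$$\int_{B(z,1)}|K_s(x-y)|\,dx\le C_T(1+|y-z|)^{-N-\theta}\qquad(0<s\le T).$$
We obtain
$$\frac{T^2}2\,\mu=\int_0^T\big(u-(T-t)F(u)\big)\,dt+L\int_0^T(T-t)\,u\,dt .$$
Since $|u|\le1+|u|^\gamma$, the first integral is in $L^1_{\rm ul}$. The second is in $L^\gamma_{\rm ul}$ by Hölder's inequality. If $u\in L^\infty(0,T;M^p_\gamma)$, they lie in $M^{p/\gamma}_1$ and $M^p_\gamma$ respectively. ∎

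## 3. The perturbative range

In this section $(X,Z)$ is one of the following pairs:

- $(M^p_\gamma,\,M^{p/\gamma}_1)$ with $p\ge\gamma$ and $p>p_c$;
- $(M^p_{q,\infty},\,M^{p/\gamma}_{q/\gamma,\infty})$ with $\gamma<q\le p$ and $p\ge p_c$.

These spaces contain $L^\infty$. They have equivalent translation invariant Banach norms for which Minkowski's integral inequality holds. Moreover $\||u|^\gamma\|_Z=\|u\|_X^\gamma$, and Hölder's inequality gives
$$\|F(u)-F(v)\|_Z\le C(\|u\|_X+\|v\|_X)^{\gamma-1}\|u-v\|_X.\tag{3.1}$$

For the second pair, the next estimate is essentially contained in [19]. Its endpoint case goes back to Meyer [15] and Yamazaki [21].

**Lemma 5.** *For $T\le1$ we have $\|\mathcal D[\phi]\|_{L^\infty(0,T;X)}\le CT^{1-p_c/p}\|\phi\|_{L^\infty(0,T;Z)}$.*

*Proof.* Let $v\in Z$ and $\tau\le1$. Then $[v]_R\le CR^{N-N\gamma/p}\|v\|_Z$ for $R\le1$. By (2.1),
$$\|S(\tau)v\|_Z\le C\|v\|_Z,\qquad \|S(\tau)v\|_\infty\le C\tau^{-N/\theta}[v]_{\tau^{1/\theta}}\le C\tau^{-\gamma'p_c/p}\|v\|_Z .$$
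Since $\|\cdot\|_X^\gamma\le\|\cdot\|_\infty^{\gamma-1}\|\cdot\|_Z$, we get $\|S(\tau)v\|_X\le C\tau^{-p_c/p}\|v\|_Z$. This settles the case $p>p_c$.

Now let $p=p_c$ and $\|\phi\|_{L^\infty(0,T;Z)}=1$. Given $a>0$, split $\int_0^tS(\tau)\phi(t-\tau)\,d\tau$ at $\tau=s:=C'a^{1-\gamma}$. If $C'$ is large, the part with $\tau>s$ is bounded by $a/2$. The remaining part has $Z$-norm at most $Cs$. Hence
$$\big|\{x\in B(z,R):|\mathcal D[\phi](t)|>a\}\big|\le C(s/a)^{q/\gamma}R^{N-Nq/p}\le Ca^{-q}R^{N-Nq/p}.\qquad∎$$

Lemma 5, (3.1) and the contraction principle give the following statement.

$(*)$ If $T\le1$, $\|\mathcal I\mu\|_{L^\infty(0,T;X)}\le M$ and $T^{1-p_c/p}M^{\gamma-1}\le c$, then (P) has a solution with $\|u\|_{L^\infty(0,T;X)}\le CM$.

**Proof of sufficiency in Theorem 1(b) for $p>p_c$.** By (2.2) and Lemma 5, $\mathcal I\mu=g-S(t)g+\mathcal D[f]$ lies in $L^\infty(0,1;M^p_\gamma)$. Apply $(*)$ with $T$ small. ∎

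**Proof of Theorem 3.** The second identity in (2.2) gives
$$\omega(\mu)\le\|\mathcal I\mu(t)\|_X\qquad(t>0).\tag{3.2}$$
Since $\mathcal I\mu=u-\mathcal D[F(u)]$, Lemma 5 yields (a), and hence necessity in (b).

If $\mu=f+Lg$ with $f\in L^\infty$, the first identity in (2.2) gives $\|\mathcal I\mu(t)\|_X\le C\|g\|_X+Ct\|f\|_\infty$. Now $(*)$ with $T$ small proves (c) and sufficiency in (b). ∎

**Comparison with [19].** If $\omega(\mu)<\infty$, Bernstein's inequality gives $\mu\in B^{-\theta,\infty}_{p,q,\infty}$. So (a) contains Oka's necessary condition.

Under each of his three sufficient conditions, his proof shows that $\|\mathcal I\mu(t)\|_X$ is small for small $t$. By (3.2), $\omega(\mu)$ is then small, so (b) and (c) contain his existence theorem. In fact $\omega(\mu)=0$ for every $\mu\in B^{-\theta,1}_{p,q,\infty}$, whatever its size: take $g=\sum_{j>J}L^{-1}\Delta_j\mu$, where $\Delta_j$ are the Littlewood–Paley projections, and let $J\to\infty$.

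Both improvements are strict. For a bounded sequence $(a_j)$, let
$$\mu=\sum_{j\ge1}a_j2^{\theta j}\cos(2^jx_1).$$
Oka's necessary condition always holds, and each of his sufficient conditions forces $(a_j)\in\ell^1$. We claim that (P) is solvable exactly when $(a_j)\in\ell^2$.

Recall from [22, Chapter V] that a lacunary series with $\ell^2$ coefficients converges in every $L^p(0,2\pi)$, $p<\infty$. Conversely, a lacunary Fourier series of an integrable function has $\ell^2$ coefficients.

If $(a_j)\in\ell^2$, the first fact gives $\omega(\mu)=0$, and Theorem 3 applies. If (P) has any solution, then (1.1) and (2.2) show that
$$\mathcal I\mu(1)=\sum_j a_j\big(1-e^{-2^{\theta j}}\big)\cos(2^jx_1)$$
is locally integrable. Hence $(a_j)\in\ell^2$.

## 4. Removing a fixed fraction of an error

From now on $\gamma\ge\gamma_*$, so $\theta<N$ and $0\le\lambda<N$. Let $\Gamma(x)=c_{N,\theta}|x|^{\theta-N}>0$ be the Riesz kernel, with $\widehat\Gamma=|\xi|^{-\theta}$.

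### 4.1 The bump

**Lemma 6.** *Let $B_*=B(0,1/4)$. There are $m_0>0$ and $c_0\in(0,1)$ with the following property. For each $0<m\le m_0$ there is a bounded $\rho\ge0$, vanishing outside $B_*$, with $\int\rho=m$, such that $U=\Gamma*\rho$ satisfies*
$$U^\gamma\le\rho\ \text{ in }B_*,\qquad \int_{B_*}U^\gamma\ge c_0m,\qquad U\le Cm\ \text{ outside }B_* .$$
*Moreover $[\rho]_R\le CR^\lambda$ for all $R>0$.*

*Proof.* Let $\beta=(N-\theta)\gamma$, so that $\beta\ge N$. For $0<r\le1/4$ put
$$J(r)=\int_{B_*}(r+|x|)^{-\beta}dx,\qquad \rho(x)=\frac m{J(r)}(r+|x|)^{-\beta}\mathbf 1_{B_*}(x).$$
If $x\in B_*$, the ball $B(0,(r+|x|)/2)$ lies in $B_*$, and $\rho\ge(2/3)^\beta\rho(x)$ on it. Hence $\rho(x)\le Cm(r+|x|)^{-N}$ for all $x$.

Split the integral defining $U(x)$ at $|x-y|=(r+|x|)/2$. In the inner region use this pointwise bound and $r+|y|\ge(r+|x|)/2$. In the outer region use $\int\rho=m$. This gives
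$$U(x)\le C_1m(r+|x|)^{\theta-N},$$
with $C_1$ independent of $r$ and $m$. In particular $U\le Cm$ outside $B_*$.

The function $J$ is continuous, and $J(r)\to\infty$ as $r\to0$ because $\beta\ge N$. So for all small $m$ we can choose $r$ with $C_1^\gamma m^{\gamma-1}J(r)=1$. Then
$$\rho(x)=\big(C_1m(r+|x|)^{\theta-N}\big)^\gamma\ge U(x)^\gamma\qquad(x\in B_*).$$

Choose $s$ with $\int_{B(0,s)}\rho=m/2$. For $|x|\ge s$ we have $U(x)\ge cm|x|^{\theta-N}$. Therefore $U^\gamma\ge c\rho$ on $B_*\setminus B(0,s)$, and $\int_{B_*}U^\gamma\ge cm/2$.

Finally, $\rho$ is radially nonincreasing, so $[\rho]_R=\int_{B(0,R)}\rho$. On $B(0,R)$ we have $U\ge cR^{\theta-N}[\rho]_R$. For $R\le1/4$, integrating $U^\gamma\le\rho$ over this ball gives $cR^{N-\beta}[\rho]_R^\gamma\le[\rho]_R$. Since $(\beta-N)/(\gamma-1)=\lambda$, this says $[\rho]_R\le CR^\lambda$. Larger $R$ are covered because $\lambda\ge0$. ∎

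### 4.2 A truncated kernel

Let $G$ be the product of $\Gamma$ with a fixed smooth cutoff that takes values in $[0,1]$, is supported in $B(0,1)$, and equals $1$ on $B(0,1/2)$. Define $\psi$ by $\widehat\psi=1-|\xi|^\theta\widehat G$.

Then $\psi\in\mathcal T$ and $\int\psi=1$. Indeed, $\widehat G$ is smooth, so the low-frequency part of $\psi$ lies in $\mathcal S+L\mathcal S\subset\mathcal T$. For $\xi\ne0$ we have $\widehat\psi=|\xi|^\theta\,\widehat{\Gamma-G}$. This is smooth and decreases rapidly with all its derivatives, because $\partial^\alpha\big(x^{\alpha'}(\Gamma-G)\big)\in L^1$ whenever $|\alpha|>|\alpha'|+\theta$.

Put $G_\ell=\ell^{\theta-N}G(\cdot/\ell)$ and $\psi_\ell=\ell^{-N}\psi(\cdot/\ell)$. Then
$$LG_\ell=\delta_0-\psi_\ell,\qquad 0\le G_\ell\le\Gamma\mathbf 1_{B(0,\ell)},\qquad G_\ell=\Gamma\ \text{ on }B(0,\ell/2).\tag{4.1}$$

### 4.3 The step in space

Let $\mathcal W$ be the space of bounded, compactly supported functions $w$ with $Lw\in L^1\cap L^\infty$. A *test set* is either a ball of radius at most $1$ or the whole of $\mathbb R^N$.

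**Lemma 7.** *Let $f$ be bounded with compact support, and let $0<\eta<1$. There is $w\in\mathcal W$, supported within distance $1$ of $\operatorname{supp}f$, with $\|w\|_1\le\eta$, such that for all test sets $B$, all $s\in[0,1]$ and all $R\in(0,1]$,*
$$\int_B|f-Lw+sF(w)|\le(1-c_0s)\int_B|f|+\eta,\qquad \int_B|w|^\gamma\le\int_B|f|+\eta,\tag{4.2}$$
$$\big[\,|w|^\gamma+|Lw|+\eta^{-1}|w|\,\big]_R\le C\big([f]_R+R^\lambda\big).\tag{4.3}$$
*The constant $C$ does not depend on $f$ or $\eta$. If $f=0$, then $w=0$.*

*Proof.* Let $A=\|f\|_\infty$, let $\ell$ be small, and put $h=\ell^2$. Tile $\mathbb R^N$ by cubes $Q_i$ of side $h$ and centre $x_i$. Let $B_i=B(x_i,h/4)$. Write $\int_{Q_i}f=\sigma_im_i$ with $\sigma_i=\pm1$ and $0\le m_i\le Ah^N$. Only finitely many $m_i$ are nonzero.

For small $\ell$ we have $h^{-\lambda}m_i\le Ah^{\theta\gamma'}\le m_0$. Let $\tilde\rho_i$ be the bump of mass $h^{-\lambda}m_i$ from Lemma 6, or $0$ if $m_i=0$. Set
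$$\rho_i(x)=h^{-\theta\gamma'}\tilde\rho_i\big((x-x_i)/h\big),\qquad U_i=\Gamma*\rho_i .$$
By scaling, $\int\rho_i=m_i$, $[\rho_i]_R\le CR^\lambda$, and
$$U_i^\gamma\le\rho_i\ \text{ in }B_i,\qquad \int_{B_i}U_i^\gamma\ge c_0m_i,\qquad U_i\le CAh^\theta\ \text{ outside }B_i .$$
Define
$$\rho=\sum_i\sigma_i\rho_i,\qquad U=\sum_i\sigma_iU_i\mathbf 1_{B_i},\qquad w=-G_\ell*\rho .$$
Then $|U|^\gamma\le|\rho|$ and $\|\rho\|_1\le\|f\|_1$. By (4.1), $Lw=-\rho+\psi_\ell*\rho$, so $w\in\mathcal W$. Also $\|w\|_1\le C\ell^\theta\|f\|_1$, and the support condition holds for small $\ell$.

*The linear term.* The function $\rho-f$ has mean zero on each $Q_i$. Hence
$$\|\psi_\ell*(\rho-f)\|_1\le Ch\|\nabla\psi_\ell\|_1\|f\|_1\le C\ell\|f\|_1 .$$
Since $\psi_\ell*f\to f$ in $L^1$, it follows that
$$\|f-Lw-\rho\|_1\to0\qquad(\ell\to0).\tag{4.4}$$

*The nonlinear term.* Let $x\in Q_i$. For small $\ell$ we have $G_\ell*\rho_i(x)=U_i(x)$, which differs from $U_i(x)\mathbf 1_{B_i}(x)$ by at most $CAh^\theta$.

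If $j\ne i$, $y\in B_j$ and $y'\in Q_j$, then $|x-y|\ge h/4$, and so $|x-y'|\le C|x-y|$. Since $m_j\le A|Q_j|$, we get
$$\sum_{j\ne i}G_\ell*\rho_j(x)\le CA\int_{|x-y'|\le C\ell}|x-y'|^{\theta-N}dy'\le CA\ell^\theta .$$
Thus
$$\|w+U\|_\infty\le CA\ell^\theta.\tag{4.5}$$
The functions $w$ and $U$ are supported in a fixed compact set, and $U$ is bounded in $L^\gamma$. Since $F$ is odd, Hölder's inequality gives
$$\|F(w)+F(U)\|_1\to0\qquad(\ell\to0).\tag{4.6}$$

*Proof of (4.2).* On each cube,
$$\int_{Q_i}|\rho-sF(U)|=m_i-s\int_{B_i}U_i^\gamma\le(1-c_0s)\int_{Q_i}|f|,\qquad \int_{Q_i}|F(U)|\le\int_{Q_i}|f| .$$
Sum over the cubes that meet $B$. Their union exceeds $B$ by a set of measure at most $Ch$, which contributes at most $CAh$. Together with (4.4) and (4.6), this proves (4.2) for small $\ell$, uniformly in $B$ and $s$.

*Proof of (4.3).* If $R\ge h$, summing over cubes gives $[\rho]_R\le C[f]_R$. If $R\le h$, a ball of radius $R$ meets a bounded number of cubes, so $[\rho]_R\le CR^\lambda$. For small $\ell$, (4.5) gives $|w|^\gamma\le C(|\rho|+1)$. Moreover
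$$[Lw]_R\le(1+\|\psi\|_1)[\rho]_R,\qquad [w]_R\le C\ell^\theta[\rho]_R .$$
Since $R^N\le R^\lambda$, (4.3) follows once $\ell^\theta\le\eta$. ∎

### 4.4 The step in space and time

Let $\mathcal H=\partial_t+L$. Let $\mathcal P$ be the linear span of the products $\chi(t)w(x)$ with $\chi\in C_c^\infty(0,\infty)$ and $w\in\mathcal W$. For $b\in\mathcal P$, both $b$ and $\mathcal Hb$ are bounded, and the Fourier transform in $x$ shows that
$$b=\mathcal D[\mathcal Hb].\tag{4.7}$$
Put $\kappa=1-2^{1-\gamma}c_0\in(0,1)$.

**Lemma 8.** *Let $v\in C([0,\infty);L^\gamma_{\rm loc})$ and $d\in C([0,\infty);L^1)$, with $d(t)=0$ for $t=0$ and for all large $t$. Let $\varepsilon>0$. There is $w\in\mathcal P$ with $\sup_t\|w(t)\|_1\le\varepsilon$ such that, with*
$$d^+=d-\mathcal Hw+F(v+w)-F(v),$$
*the following hold for all $t\ge0$, all test sets $B$ and all $R\in(0,1]$:*
$$\int_B|d^+(t)|\le\kappa\int_B|d(t)|+\varepsilon,\qquad \int_B|w(t)|^\gamma\le\int_B|d(t)|+\varepsilon,\tag{4.8}$$
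$$\big[\,|w(t)|^\gamma+|\mathcal Hw(t)|\,\big]_R\le C\Big(\sup_s[d(s)]_R+R^\lambda\Big).\tag{4.9}$$
*The constant $C$ does not depend on $v$, $d$ or $\varepsilon$.*

*Proof.* Fix $\eta\in(0,1)$. Choose $\delta\in(0,1)$ so that $\|d(t)-d(s)\|_1\le\eta$ whenever $|t-s|\le\delta$. Fix $0\le\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and put $\chi_j(t)=\chi(t/\delta-j)$ for $j\ge0$.

By truncation, choose bounded, compactly supported $f_j$ with
$$|f_j|\le|d(j\delta)|,\qquad \|f_j-d(j\delta)\|_1\le\eta .$$
Let $w_j$ be given by Lemma 7 for $f_j$, with a parameter $\eta_j\le\delta\eta$. Then $w_j=0$ for $j=0$ and for large $j$, so $w=\sum_j\chi_jw_j$ lies in $\mathcal P$.

We choose $\eta_1,\eta_2,\dots$ successively so that
$$\|F(z+sw_j)-F(z)-s^\gamma F(w_j)\|_1\le\eta\tag{4.10}$$
for all $s\in[0,1]$ and all $z=v(t)+\chi_{j-1}(t)w_{j-1}$ with $|t-j\delta|\le\delta$.

This is possible by the argument of Brezis and Lieb [4]. As $\eta_j\to0$, the function $w_j$ stays supported in a fixed ball $B'$, stays bounded in $L^\gamma$, and tends to $0$ in $L^1$. Hence also $\int|w_j|^{\gamma-1}\to0$. The inequality
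$$|F(a+b)-F(a)-F(b)|\le C\big(|a|^{\gamma-1}|b|+|a||b|^{\gamma-1}\big)$$
shows that the left side of (4.10) tends to $0$, uniformly in $s$, for each bounded $z$. By Hölder's inequality it is Lipschitz in $z$ on bounded subsets of $L^\gamma(B')$, uniformly in $s$ and $\eta_j$. So it tends to $0$ uniformly on compact subsets of $L^\gamma(B')$. The functions $z$ in question form such a subset.

Now let $j\delta\le t\le(j+1)\delta$. Only $\chi_j$ and $\chi_{j+1}$ contribute at this time, and sums over $i$ below run over $\{j,j+1\}$. We have
$$\Big\|d(t)-\sum_i\chi_if_i\Big\|_1\le2\eta,\qquad \|w(t)\|_1+\|\partial_tw(t)\|_1\le C\eta .$$
Applying (4.10) for the indices $j$ and $j+1$, we obtain
$$\Big\|d^+(t)-\sum_i\chi_i\big(f_i-Lw_i+\chi_i^{\gamma-1}F(w_i)\big)\Big\|_1\le C\eta .$$
Use (4.2) with $s=\chi_i^{\gamma-1}$. Since $\chi_j+\chi_{j+1}=1$, we have $\chi_j^\gamma+\chi_{j+1}^\gamma\ge2^{1-\gamma}$, and therefore
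$$\int_B|d^+(t)|\le\sum_i(\chi_i-c_0\chi_i^\gamma)\int_B|d(t)|+C\eta\le\kappa\int_B|d(t)|+C\eta .$$
By convexity $|w|^\gamma\le\sum_i\chi_i|w_i|^\gamma$, so $\int_B|w(t)|^\gamma\le\int_B|d(t)|+C\eta$.

Finally, (4.9) follows from (4.3), because $|f_i|\le|d(i\delta)|$ and $|\partial_tw|\le C\sum_i\eta_i^{-1}|w_i|$. It remains to take $\eta$ with $C\eta\le\varepsilon$. ∎

## 5. Proofs of Theorems 2 and 1

Put $\Phi(R)=\big[|u_0|^\gamma+|g|^\gamma+|f|\big]_R+R^\lambda$.

**Step 1: an approximate solution whose error vanishes at $t=0$.** Let $f^\sharp(0)=f+F(u_0)$. For $t>0$, let $f^\sharp(t)$ be the truncation of $f^\sharp(0)$ to the interval $[-a(t),a(t)]$, where $a(t)=(t^{-1/2}-1)_+$. Then $f^\sharp\in C([0,\infty);L^1_{\rm loc})$, and
$$|f^\sharp(t)|^\gamma\le a(t)^{\gamma-1}|f^\sharp(0)|,\qquad \int_0^\infty a(t)^{1/\gamma'}dt<\infty .$$
Define
$$V(t)=S(t)u_0+g-S(t)g+\mathcal D[f^\sharp](t).$$
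Minkowski's inequality for the translation invariant norm $[|\cdot|^\gamma]_R^{1/\gamma}$ gives $[|V(t)|^\gamma]_R\le C\Phi(R)$ for all $t$. By continuity of translations in $L^\gamma_{\rm loc}$ and dominated convergence, $V\in C([0,\infty);L^\gamma_{\rm loc})$ and $V(0)=u_0$.

For $b\in\mathcal P$ define the error
$$e[b]=F(V+b)+f-f^\sharp-\mathcal Hb .$$
It lies in $C([0,\infty);L^1_{\rm loc})$ and vanishes at $t=0$. By (2.2) and (4.7),
$$V+b=S(t)u_0+\mathcal I\mu+\mathcal D\big[F(V+b)-e[b]\big].\tag{5.1}$$
At every time we also have
$$\big[|V+b|^\gamma+|e[b]|\big]_R\le C\Phi(R)+C\big[|b|^\gamma+|\mathcal Hb|\big]_R.\tag{5.2}$$

**Step 2: the iteration.** Fix $\varepsilon\in(0,1)$ and any $b_0\in\mathcal P$ with $|b_0|^\gamma+|\mathcal Hb_0|\le1$. Put $R_0=1$ and $n_0=0$.

Suppose $b_k\in\mathcal P$ has been constructed, and write $e_k=e[b_k]$. If $k\ge1$, choose $n_k\ge n_{k-1}+3$, and choose $0<R_k\le R_{k-1}/2$ so small that
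$$|b_k|^\gamma+|\mathcal Hb_k|\le R_k^{-\theta\gamma'}.\tag{5.3}$$
This inequality also holds for $k=0$. Put
$$\varepsilon_k=\varepsilon(\kappa/2)^{k+1}R_k^N,\qquad \zeta_k(x,t)=\min\{1,(n_k+1-|x|-t)_+\}.$$
Apply Lemma 8 with $v=V+b_k$, $d=\zeta_ke_k$ and $\varepsilon_k$. Call the resulting function $w_k$, and set $b_{k+1}=b_k+w_k$.

Then $e_{k+1}=(1-\zeta_k)e_k+d^+$. So at every time, and for every test set $B$,
$$\int_B|e_{k+1}|\le\int_B\big(1-(1-\kappa)\zeta_k\big)|e_k|+\varepsilon_k,\qquad \int_B|w_k|^\gamma\le\int_B\zeta_k|e_k|+\varepsilon_k.\tag{5.4}$$

**Step 3: the estimate at a given scale.** Fix $R\in(0,1]$, and let $k$ be the index with $R_{k+1}<R\le R_k$. We treat separately the corrections before $k$, the correction $w_k$, and the corrections after $k$.

By (5.3), $[|b_k|^\gamma+|\mathcal Hb_k|]_R\le CR^\lambda$ at all times. Hence $\sup_t[e_k(t)]_R\le C\Phi(R)$ by (5.2).

Next, (4.9) gives $[|w_k|^\gamma+|\mathcal Hw_k|]_R\le C\Phi(R)$. A second use of (5.2) yields
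$$\sup_t\big[|V+b_{k+1}|^\gamma+|e_{k+1}|\big]_R\le C\Phi(R),\tag{5.5}$$
with $C$ independent of $k$.

Now fix a time $t$ and a ball $B$ of radius $R$, and put $E_j=\int_B|e_j(t)|$. For $j>k$ we have $R_j<R$, so $\varepsilon_j\le(\kappa/2)^{j+1}\Phi(R)$. By (5.4), $E_{j+1}\le E_j+\varepsilon_j$. With (5.5) this gives $E_j\le C\Phi(R)$ for all $j>k$.

Let $j_*$ be the least $j>k$ for which $\zeta_j(\cdot,t)$ does not vanish identically on $B$. Since $B$ has diameter at most $2$ and $n_{j+1}\ge n_j+3$, we have $\zeta_j(\cdot,t)=1$ on $B$ for all $j>j_*$. For these $j$, (5.4) gives $E_{j+1}\le\kappa E_j+\varepsilon_j$. Consequently
$$E_j+\int_B|w_j(t)|^\gamma\le C\kappa^{\,j-j_*}\Phi(R)\qquad(j\ge j_*).\tag{5.6}$$
For $k<j<j_*$, (5.4) gives $\int_B|w_j(t)|^\gamma\le\varepsilon_j$. Summing two geometric series, we obtain
$$\|(V+b_{k+1})(t)\|_{L^\gamma(B)}+\sum_{j>k}\|w_j(t)\|_{L^\gamma(B)}\le C\Phi(R)^{1/\gamma}.\tag{5.7}$$

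**Step 4: passage to the limit.** Take $R=1$ in Step 3. The index $j_*$ stays bounded when $t$ and the centre of $B$ stay bounded. By (5.6), locally uniformly in time, $e_j\to0$ in $L^1_{\rm loc}$ and $V+b_j$ converges in $L^\gamma_{\rm loc}$. The limit $u$ belongs to $C([0,\infty);L^\gamma_{\rm loc})$. By (5.7) it satisfies (1.2) for every $R\le1$.

The functions $r_j=F(V+b_j)-e_j-F(u)$ are bounded in $L^\infty(0,\infty;L^1_{\rm ul})$ and tend to $0$ in $L^1_{\rm loc}$ at each time. For a unit ball $B$, dominated convergence gives
$$\|\mathcal D[r_j](t)\|_{L^1(B)}\le\int_0^t\!\!\int|K_{t-\tau}(y)|\,\|r_j(\tau)\|_{L^1(B-y)}\,dy\,d\tau\to0 .$$
Letting $j\to\infty$ in (5.1) with $b=b_j$ shows that $u$ satisfies the integral equation for every $t\ge0$.

**Step 5: infinitely many solutions.** By construction,
$$\sup_t\|(u-V-b_0)(t)\|_{L^1(\mathbb R^N)}\le\sum_k\varepsilon_k\le\varepsilon .$$
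Fix $0\ne\tilde b\in\mathcal P$ with $|\tilde b|^\gamma+|\mathcal H\tilde b|\le1$. Given $n$, start from $b_0=(i/n)\tilde b$ for $i=1,\dots,n$. If $\varepsilon$ is small enough, the $n$ resulting solutions are distinct. They all satisfy (1.2) with the same constant.

**Step 6: integrable data.** Suppose $u_0,g\in L^\gamma$ and $f\in L^1$. Then $V\in C([0,\infty);L^\gamma)$ and $e_k\in C([0,\infty);L^1)$. In Step 2, choose $n_k$ so large that $\|(1-\zeta_k)e_k(t)\|_1\le\varepsilon_k$ for $t\le k$.

For such $t$, (5.4) with $B=\mathbb R^N$ gives
$$\|e_{k+1}(t)\|_1\le\kappa\|e_k(t)\|_1+2\varepsilon_k,\qquad \|w_k(t)\|_\gamma^\gamma\le\|e_k(t)\|_1+\varepsilon_k .$$
So $\sum_kw_k$ converges in $C([0,T];L^\gamma)$ for every $T$. This proves Theorem 2. ∎

**End of the proof of Theorem 1.** Necessity was proved in Section 2, and sufficiency in (b) for $p>p_c$ in Section 3.

If $\gamma\le p\le p_c$, then $\gamma\ge\gamma_*$, and $R^\lambda\le R^{N-N\gamma/p}$ for $R\le1$. Theorem 2 with $u_0=0$ gives a global solution with
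$$\sup_{t\ge0}\|u(t)\|_{M^p_\gamma}^\gamma\le C\Big(\|f\|_{M^{p/\gamma}_1}+\|g\|^\gamma_{M^p_\gamma}+1\Big).$$
This completes (b). Sufficiency in (a) is the case $p=\gamma$ of (b). ∎

## 6. Proof of Corollary 4

By Theorem 1, it suffices to show that the capacity condition is equivalent to (1.1). For $\theta=2$ on bounded domains this equivalence is classical [2, 8]. We adapt it using three facts from [1, Sections 3.3, 4.5 and 6.3], valid for $\theta\gamma'\le N$.

For a Radon measure $\nu\ge0$, define the Wolff potential
$$W^\nu(x)=\int_0^1\big(r^{-\lambda}\nu(B(x,r))\big)^{\gamma-1}\frac{dr}r .$$

- **(i)** If $E$ is compact with $C_{\theta,\gamma'}(E)=0$ and $O\supset E$ is open, there are $\varphi\in C_c^\infty(O)$ with $0\le\varphi\le1$, $\varphi=1$ on $E$, and arbitrarily small norm in the Bessel potential space $H^{\theta,\gamma'}$.
- **(ii)** Wolff's inequality [12]: $\|\mathcal G_\theta*\nu\|_\gamma^\gamma\le C\int W^\nu\,d\nu$, where $\mathcal G_\theta$ is the Bessel kernel.
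- **(iii)** $W^\nu<\infty$ outside a set of zero $C_{\theta,\gamma'}$-capacity.

Suppose (1.1) holds, and let $E$ be compact with zero capacity. By (i) there are test functions $0\le\varphi_n\le1$, supported in a fixed ball, with $\varphi_n\to\mathbf 1_E$ pointwise and $\varphi_n\to0$ in $H^{\theta,\gamma'}$. In particular $|E|=0$ and $L\varphi_n\to0$ in $L^{\gamma'}$. Outside a larger ball, $|L\varphi_n(x)|\le C\|\varphi_n\|_1|x|^{-N-\theta}$. Hence
$$\mu(E)=\lim_n\Big(\int f\varphi_n+\int g\,L\varphi_n\Big)=0 .$$
The Hahn decomposition and inner regularity now give the capacity condition.

Conversely, assume the capacity condition. By (iii), $W^{|\mu|}$ is finite $|\mu|$-almost everywhere. So $\mu=\sum_{k\ge1}\mu_k$, where the $\mu_k$ are the restrictions of $\mu$ to disjoint bounded Borel sets, on each of which $W^{|\mu|}$ is bounded.

Since $0\le G\le C\mathcal G_\theta$, (ii) gives $g_k=G*\mu_k\in L^\gamma$. Also $f_k=\psi*\mu_k\in L^1$, and $\mu_k=f_k+Lg_k$ by (4.1). Choose nonnegative mollifiers $\phi_k$, supported in $B(0,1)$, with
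$$\|f_k-\phi_k*f_k\|_1+\|g_k-\phi_k*g_k\|_\gamma\le2^{-k}.$$
Then
$$\mu=\sum_k\phi_k*\mu_k+\sum_k(f_k-\phi_k*f_k)+L\sum_k(g_k-\phi_k*g_k).$$
The first sum is in $L^1_{\rm ul}$, because $\sum_k\int_{B(z,1)}|\phi_k*\mu_k|\le|\mu|(B(z,2))$. The second is in $L^1$ and the third is in $L^\gamma$. So (1.1) holds. ∎
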